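\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumerate, hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\renewcommand{\mathcal}{\mathscr}
\newcommand\cA{\mathcal{A}} \newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}} \newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}} \newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}} \newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}} \newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}} \newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\CC{\mathbb{C}} \newcommand\FF{\mathbb{F}}
\newcommand\GG{\mathbb{G}} \newcommand\PP{\mathbb{P}}
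\newcommand\QQ{\mathbb{Q}} \newcommand\ZZ{\mathbb{Z}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Dyn}{\operatorname{Dyn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}} \newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Essential dimension without tameness]{Essential dimension in mixed characteristic\\ without tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a discrete valuation ring with fraction field $K$, residue field $k$ of characteristic $p>0$, and absolute ramification index $e$. Brosnan, Reichstein and Vistoli proved that $\ed_k\cX_k\leq\ed_K\cX_K$ for every weakly tame finite \'etale gerbe $\cX$ over $R$. We show that for $e<p-1$ this inequality holds for every gerbe whose inertia is an extension of a finite flat group scheme by a reductive group scheme. No tameness is assumed, and $p$ may be a torsion prime. The statement is false for $e=p-1$. For arbitrary $e$ we prove the inequality for all finite \'etale gerbes, up to an error term which is at most logarithmic in $e$ and vanishes in the weakly tame case.

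As a consequence, $\ed_k G\leq\ed_{\QQ}G$ for every split reductive group $G$ and every field $k$ of characteristic different from $2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a discrete valuation ring (DVR) with uniformizer $\pi$, fraction field $K$ and residue field $k$ of characteristic $p>0$. We normalize the valuation by $v(\pi)=1$ and set $e=v(p)$, so that $e=\infty$ if $\cha K=p$. Given a gerbe $\cX$ over $R$, we would like to bound the essential dimension of the special fiber $\cX_k$ by that of the generic fiber $\cX_K$. The basic example is the classifying stack $\cX=\cB_RG$ of a group scheme, where the two numbers are $\ed_kG$ and $\ed_KG$.

We begin with some terminology. A \emph{gerbe} over $R$ will mean an algebraic stack of finite type over $R$ which is an fppf gerbe and has affine inertia $\cI\to\cX$. Reductive group schemes have connected fibers. We call $\cX$ \emph{\'etale}, \emph{finite} or \emph{reductive} if $\cI$ is finite \'etale, finite flat or reductive, respectively. We call $\cX$ \emph{almost reductive} if $\cI$ has a closed normal reductive subgroup scheme $\cI^\circ$ with $\cI/\cI^\circ$ finite and flat, and we use the same term for group schemes. Finite flat group schemes, reductive group schemes, orthogonal groups and normalizers of maximal tori are all almost reductive.

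Let $\cX$ be an \'etale gerbe whose geometric points have automorphism group $G$, and let $O_p(G)$ be the largest normal $p$-subgroup of $G$. The gerbe is \emph{weakly tame} if $O_p(G)=1$. Our starting point is the following result of Brosnan, Reichstein and Vistoli.

\begin{theorem}[{\cite[Theorem 1.2]{BRV}}]\label{thm.brv}
If $\cX$ is a weakly tame \'etale gerbe over $R$, then $\ed_k\cX_k\leq\ed_K\cX_K$.
\end{theorem}

Later versions of this inequality also require some form of tameness. Bresciani and Vistoli \cite[Theorem 1.2]{BV} proved it for smooth integral stacks with finite linearly reductive stabilizers. Reichstein and Scavia \cite{RS} proved a version for individual torsors. They deduced that $\ed_{\overline\FF_p}G\leq\ed_{\CC}G$ for a split reductive group $G$ of rank $r$ with Weyl group $W$, provided that $p\nmid 2^r|W|$. Tossici \cite[Theorem 4.1]{To} had shown earlier that a flat affine group scheme $G$ of finite type over $\ZZ$ satisfies $\ed_{\FF_p}G\leq\ed_{\QQ}G$ for all $p$ outside an unspecified finite set. These results do not cover, for example, $\PGL_n$ at the primes dividing $n$, or $E_8$ at $3$ and $5$, or finite group schemes whose special fiber contains $\alpha_p$.

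Our main result has no tameness hypothesis. For an \'etale gerbe $\cX$ as above, let $\lambda(\cX)$ be the length of the Frattini series of $O_p(G)$. This is the least length of a normal series of $O_p(G)$ with elementary abelian quotients. Let $\nu(R)$ be the least integer $m\geq 0$ such that $e<2^m(p-1)$, with $\nu(R)=\infty$ if $e=\infty$.

\begin{theorem}\label{thm.main}
Let $\cX$ be a gerbe over $R$.
\begin{enumerate}[\upshape (a)]
\item If $\cX$ is almost reductive and $e<p-1$, then
\[ \ed_k\cX_k\leq\ed_K\cX_K. \]
\item If $\cX$ is \'etale and $e$ is arbitrary, then
\[ \ed_k\cX_k\leq\ed_K\cX_K+\min\{\lambda(\cX),\nu(R)\}. \]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm.brv} is the case $\lambda(\cX)=0$ of part (b). Part (a) is the harder statement. It gives $\ed_{\FF_p}G\leq\ed_{\QQ}G$ for every split reductive group $G$ and \emph{every} odd prime $p$. It becomes false for $e=p-1$, and also for smooth affine group schemes which are not almost reductive; see Section~\ref{sect.examples}.

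As in \cite{BRV}, we compress a generic object over $K$ and try to reduce the compression modulo $\pi$. This leads to an extension of DVRs with a common uniformizer, and the difficulty is that its residue extension may be inseparable. For finite gerbes we deal with this in Section~\ref{sect.finite}, by means of a lemma of Ax. Section~\ref{sect.examples} contains examples and the application to groups over $\ZZ$. In Section~\ref{sect.anisotropic} we treat objects whose automorphism group has no proper parabolic subgroup. There we exponentiate derivations to obtain analytic discs in the automorphism group, and use Bruhat--Tits theory to see that these discs are constant modulo $\pi$. In Section~\ref{sect.parabolic} we show that a type of parabolic subgroup which always exists in characteristic $p$ also always exists in characteristic $0$. These ingredients are combined in Section~\ref{sect.proof}.

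\section{Proof of Theorem~\ref{thm.main} in the finite case}\label{sect.finite}

An extension of DVRs is \emph{weakly unramified} if the two rings have a common uniformizer. Nothing is required of the residue extension.

We first recall how to construct generic objects. Let $\cX$ be a gerbe over a complete DVR $A$ with residue field $l$. A gerbe is smooth over its base, so $\cX_{A'}\simeq\cB_{A'}G$ for some finite \'etale local $A$-algebra $A'$. The flat affine group scheme $G$ is a closed subgroup of a general linear group over $A'$. Push the corresponding vector bundle forward to $\cX$. We obtain a vector bundle $\cW$, of some rank $n\geq1$, such that $\cI\to\GL(\cW)$ is a closed embedding.

Let $U\to\cX$ be the bundle of bases of $\cW$. Then $\cX=[U/\GL_n]$ and $U_{A'}\simeq\GL_n/G$. Thus $U$ is a separated algebraic space, smooth over $A$, with geometrically integral fibers. If $\cX$ is finite or reductive, then $U$ is an affine scheme; for the reductive case see \cite[Corollary 9.7.7]{Al}. The object of $\cX$ over the function field $l(U_l)$ will be called the \emph{generic object} of $\cX_l$. Since $U$ is open in the vector bundle $\cW^{\oplus n}$, it has the following versality property (compare \cite[Lemma 6.1]{BRV}).
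\begin{itemize}
\item[(V)] Every object of $\cX_l$ over an infinite field lifts to every dense open subspace of $U_l$.
\end{itemize}
By spreading out a compression, it follows that $\ed_l\cX_l$ is the essential dimension of the generic object.

\begin{setup}\label{setup}
Let $\cX$ be a gerbe over $R$ and set $d=\ed_K\cX_K$. Completing $R$ changes neither $k$ nor $e$ and does not increase $d$. So in proving Theorem~\ref{thm.main} we may assume that $R$ is complete.

The space $U$ is a scheme near the generic point of $U_k$ \cite[Tag 0ADD]{St}. Let $B$ be its completed local ring at this point, with fraction field $E$ and residue field $E_0=k(U_k)$. Let $\xi\in\cX(B)$ be the tautological object. Its reduction $\xi_0$ is the generic object of $\cX_k$, so $\ed_k\cX_k=\ed_k\xi_0$.

The object $\xi_E$ descends to a subfield of $E$ of transcendence degree at most $d$ over $K$. Let $L$ be the closure of this subfield in $E$, let $A=L\cap B$, and let $l$ be the residue field of $A$. We now have weakly unramified extensions of complete DVRs $R\subseteq A\subseteq B$, an object $\theta\in\cX(L)$, and an isomorphism $\theta_E\simeq\xi_E$. The transcendence degree of a residue extension is at most that of the extension of fraction fields \cite[Lemma 2.1]{BRV}, and completion does not change the residue field. Hence
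\begin{equation}\label{e.trdeg}
\trdeg_kl\leq d.
\end{equation}
\end{setup}

Part (b) of the theorem rests on two classical arguments. One is that of Minkowski's lemma on torsion in congruence subgroups. The other is the d\'evissage used by Ledet \cite{Le} to bound the essential dimension of a $p$-group in characteristic $p$; see also \cite{TV}.

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
We may assume that $G\neq1$, so that $d\geq\ed_{\overline K}G\geq1$. The fundamental group $\Pi$ of $\cX$ is an extension of $\Gal_k=\pi_1(\spec R)$ by $G$. Isomorphism classes of objects over a connected $R$-scheme $S$ correspond to continuous homomorphisms $\pi_1(S)\to\Pi$ over $\Gal_k$, up to conjugation by $G$. In Setup~\ref{setup}, the objects $\xi$ and $\theta$ therefore give homomorphisms
\[ \rho\colon\Gal_{E_0}=\pi_1(\spec B)\to\Pi,\qquad \rho_L\colon\Gal_L\to\Pi, \]
which we may take to agree on $\Gal_E$. Both are surjective, because $E_0/k$ is regular and the $G$-torsor $\GL_n\to\GL_n/G$ is geometrically connected. Hence the image $\Delta\subseteq G$ of the inertia group of $L$ is normal in $\Pi$. The composite of $\rho$ with $\Pi\to\Pi/\Delta$ descends to $l$.

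The group $\Delta$ is the Galois group of an extension $M$ of the maximal unramified extension $L^{\rm nr}$. The inertia group of $E$ acts trivially on $M$. So $M\subseteq E^{\rm nr}$, and $\pi$ is a uniformizer of the valuation ring $\cO_M$. Let $\Delta_i$ be the kernel of the action of $\Delta$ on $\cO_M/\pi^i$; then $\Delta_1=\Delta$. Write $g\in\Delta_i$ as $1+\pi^iD_g$, where $D_g$ is an $R$-linear endomorphism of $\cO_M$. For $1\leq j\leq i$ the map $g\mapsto D_g\bmod\pi^j$ is a homomorphism with kernel $\Delta_{i+j}$. Taking $j=1$, we see that $\Delta$ is a $p$-group, so $\Delta\subseteq O_p(G)$. Taking $j=i$, we see that $\Delta_i/\Delta_{2i}$ is elementary abelian for $i\leq e$.

If $e<\infty$ and $g\in\Delta_i\smallsetminus\Delta_{i+1}$ has order $p$, then the relation
\[ 0=g^p-1=p\pi^iD_g+\dots+\pi^{pi}D_g^p \]
forces $pi\leq e+i$. Thus $\Delta_i=1$ for $(p-1)i>e$. Considering the series $\Delta_1\supseteq\Delta_2\supseteq\Delta_4\supseteq\cdots$, we conclude that the Frattini series $\Delta=\Phi_0\supseteq\Phi_1\supseteq\cdots$ has length at most $\min\{\lambda(\cX),\nu(R)\}$. Its terms are normal in $\Pi$.

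It remains to show, by induction on $j$, that $\rho\bmod\Phi_j$ descends to an infinite field $l_j\subseteq E_0$ with $\trdeg_kl_j\leq d+j$. Take $l_0=l$ if $l$ is infinite. If $l$ is finite, adjoin to it a transcendental element of $E_0$; this is allowed because $d\geq1$.

Given $l_j$, view $N=\Phi_j/\Phi_{j+1}$ as a Galois module over $l_j$. A field of characteristic $p$ has $p$-cohomological dimension at most $1$, so $\Gal_{l_j}\to\Pi/\Phi_j$ lifts to $\Pi/\Phi_{j+1}$. Over $E_0$ this lifting differs from $\rho\bmod\Phi_{j+1}$ by a class in $H^1(E_0,N)$. By Galois descent, the equivariant maps form an $l_j$-structure on the vector space $\operatorname{Hom}(N,l_j^{\rm sep})$. The non-injective maps lie in finitely many hyperplanes. Since $l_j$ is infinite, there is an equivariant embedding $N\subseteq l_j^{\rm sep}$. The additive polynomial $\prod_{a\in N}(T-a)$ gives an exact sequence $0\to N\to\GG_a\to\GG_a\to0$ over $l_j$. Our class is then the coboundary of some $u\in E_0$, and we take $l_{j+1}=l_j(u)$.
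\end{proof}

In the rest of this section all DVRs have mixed characteristic and absolute ramification index $e<p-1$. We use the following theorem of Ax \cite[Proposition 1]{Ax}. Let $F$ be a complete discretely valued field of mixed characteristic and let $z\in\overline F$. Then there is $a\in F$ with
\begin{equation}\label{e.ax}
v(z-a)\geq\min_{g\in\Gal_F}v(gz-z)-\gamma,\qquad\text{where }\gamma=\frac{ep}{(p-1)^2}.
\end{equation}
The point for us is that $e\leq p-2$ implies $\gamma<1$.

\begin{lemma}\label{lem.embeddings}
Let $C'\subseteq C$ be DVRs with common uniformizer $\pi$, such that the extension of fraction fields $F/F'$ is finite. Let $\sigma,\tau$ be injective local homomorphisms from $C$ to a complete DVR. If $\sigma$ and $\tau$ agree on $C'$ and are congruent modulo $\pi$, then $\sigma=\tau$.
\end{lemma}

\begin{proof}
We may replace $F$ and $F'$ by their completions and view $\sigma$ as an inclusion. Let $\Gamma$ be the Galois group of the Galois closure of $F/F'$. The set
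\[ H=\{g\in\Gamma\mid v(gz-z)\geq1\text{ for all }z\in C\} \]
is a subgroup. It contains the subgroup fixing $F$, as well as an extension of $\tau$. Let $F''\subseteq F$ be its fixed field. By \eqref{e.ax}, every $z\in C$ is congruent modulo $\pi$ to an element of $F''$. So the complete fields $F''\subseteq F$ have the same residue field and the same uniformizer. Hence $F''=F$ and $\tau=\sigma$.
\end{proof}

Now let $A\subseteq B$ be a weakly unramified extension of complete DVRs, with fraction fields $L\subseteq E$. A \emph{test pair} consists of two $L$-embeddings of valued fields $\sigma,\tau\colon E\to\Omega$. The valuation ring $\cO_\Omega$ need not be discrete.

\begin{lemma}\label{lem.scalar}
Let $z\in E$. If $\sigma z-\tau z\in\cO_\Omega$ for every test pair, then $z\in L+B$.
\end{lemma}

\begin{proof}
Extend $v$ to algebraic closures $\overline L\subseteq\overline E$. Two extensions of a valued field always embed in a common one. Hence a valuation-preserving $L$-automorphism of a subfield of $\overline E$ extends to an embedding $\tau$ of $\overline E$ in some valued extension $\Omega$ of $\overline E$. Together with the inclusion, $\tau$ gives a test pair.

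Choose a rational number $\epsilon$ with $0<\epsilon<1-\gamma$, and $w\in\overline L$ with $v(w)=-\epsilon$. Suppose that $v(z-a)<-\epsilon$ for all $a\in\overline L$. Then $z$ is transcendental over $\overline L$. The $\overline L$-automorphism $z\mapsto z+w$ of $\overline L(z)$ preserves the valuation of each $z-a$, hence of every element. This gives a test pair contradicting the hypothesis.

So there is $a\in\overline L$ with $v(z-a)\geq-\epsilon$. Given $g\in\Gal_L$, extend it to an embedding $\tau$ as above. Then
\[ ga-a=\tau(a-z)+(\tau z-z)+(z-a) \]
has valuation at least $-\epsilon$. By \eqref{e.ax} there is $b\in L$ with $v(z-b)\geq-\epsilon-\gamma>-1$. As $v$ takes integer values on $E^*$, we get $z-b\in B$.
\end{proof}

For tame stacks, an analogue of the next proposition was proved by Bresciani and Vistoli \cite[Section 3]{BV} using root stacks. The bound $e<p-1$ is the one familiar from Raynaud's theorem on the uniqueness of finite flat models \cite{Ra}.

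\begin{proposition}\label{prop.finite}
Let $\cY$ be a finite gerbe over $A$. Let $\theta\in\cY(L)$ and $\xi\in\cY(B)$, and fix an isomorphism $\theta_E\simeq\xi_E$. Then there is an object $\eta\in\cY(A)$ with compatible isomorphisms $\eta_L\simeq\theta$ and $\eta_B\simeq\xi$.
\end{proposition}

\begin{proof}
Choose $\cW$ and $U$ for $\cY$ as above. Set $W=\cW_\theta$ and view $N=\cW_\xi$ as a $B$-lattice in $W\otimes_LE$. For a test pair, the objects $\sigma^*\xi$ and $\tau^*\xi$ of $\cY(\cO_\Omega)$ are both identified with $\theta$ over $\Omega$. Their scheme of isomorphisms is finite, so this identification extends over $\cO_\Omega$. Thus $\sigma^*N=\tau^*N$ in $W\otimes_L\Omega$.

We claim that $N$ has a basis contained in $W$. Start with any basis $w_1,\dots,w_n$ of $W$, and let $N_i=N\cap(Ew_1+\dots+Ew_i)$. This is a direct summand of $N$, so $\sigma^*N_i=\tau^*N_i$ for every test pair. Suppose inductively that $w_1,\dots,w_{i-1}$ is a basis of $N_{i-1}$. After multiplying $w_i$ by a power of $\pi$, we can write
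\[ N_i=N_{i-1}\oplus B\Bigl(w_i+\sum_{j<i}z_jw_j\Bigr),\qquad z_j\in E. \]
The equality $\sigma^*N_i=\tau^*N_i$ says that $\sigma z_j-\tau z_j\in\cO_\Omega$. By Lemma~\ref{lem.scalar} we may take all $z_j$ in $L$. Replacing $w_i$ by $w_i+\sum z_jw_j$ completes the induction.

This common basis defines points of $U(L)$ and $U(B)$ with the same image in $U(E)$. Since $U$ is affine and $A=L\cap B$, they come from a point of $U(A)$. Its image in $\cY(A)$ is the required object.
\end{proof}

If $\cX$ is finite in Setup~\ref{setup}, the proposition shows that $\xi_0$ descends to $l$. In view of \eqref{e.trdeg}, this proves Theorem~\ref{thm.main}(a) for finite gerbes.

\section{Examples illustrating Theorem~\ref{thm.main} and an application}\label{sect.examples}

\begin{example}\label{ex.sharp}
Part (a) fails for $e=p-1$, for every $p$. The following is a variant of \cite[Example 3.1]{BRV} with less ramification. Let $q\neq p$ be a prime, let $R$ be the localization of $\ZZ[\zeta_{pq}]$ at a prime above $p$, and let $G=\ZZ/pq\ZZ$. Then $e=p-1$ and $\ed_KG=1$. If $\ed_kG$ were $1$, then L\"uroth's theorem would embed $G$ in $\PGL_2(\overline k)$, which has no element of order $pq$. So $\ed_kG\geq2$. Here $\lambda=\nu=1$, and part (b) is an equality.
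\end{example}

\begin{example}\label{ex.flat}
For finite gerbes which are not \'etale, there is in general no error term depending only on $R$. Let $s\geq2$ and $R=\ZZ_p[\zeta_{p^s}]$, so that $e=p^{s-1}(p-1)$. For $1\leq j\leq s$ set $a_j=\pi^{p^{s-j}-1}$ and $u_j=1+a_jx_j$, and set $u_0=1$. Each $\spec R[x_j,u_j^{-1}]$ is a smooth group scheme with generic fiber $\GG_m$. Let $G$ be the closed subscheme of their product given by
\[ a_j^{-p}(u_j^p-u_{j-1})=0,\qquad 1\leq j\leq s. \]
The $j$-th polynomial has coefficients in $R$, is monic of degree $p$ in $x_j$, and reduces to $x_j^p$ modulo $\pi$. So $G$ is finite and flat. Its generic fiber is a subgroup isomorphic to $\mu_{p^s}$, hence $G$ is a subgroup scheme. The Lie algebra of $G_k$ has dimension $s$. The essential dimension of a finite group scheme is at least the dimension of its Lie algebra \cite[Theorem 1.2]{TV}. Therefore, for every $r$,
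\[ \ed_K(G^r)\leq r\qquad\text{while}\qquad\ed_k(G^r)\geq rs. \]
\end{example}

\begin{example}\label{ex.unipotent}
Part (a) does not extend to all smooth affine group schemes, even for $e=1$. Let
\[ G=\spec\ZZ_p[x,y]/(x^p-x-py) \]
be the dilatation of $\GG_a$ along the subgroup $\ZZ/p\ZZ$ of its special fiber. The generic fiber of $G$ is $\GG_a$, which has essential dimension $0$. The special fiber is smooth and disconnected, so its essential dimension is positive.
\end{example}

\begin{corollary}\label{cor.Z}
Let $G$ be an almost reductive group scheme over $\ZZ$, for instance a split reductive group or a finite flat group scheme.
\begin{enumerate}[\upshape (a)]
\item $\ed_FG\leq\ed_{\QQ}G$ for every field $F$ of characteristic different from $2$.
\item Let $K$ be an algebraic extension of $\QQ$ with a place above $p$ of ramification index less than $p-1$. Then $\ed_FG\leq\ed_KG$ for every field $F$ containing $\overline\FF_p$.
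\end{enumerate}
\end{corollary}

For odd $p$, the field $K$ in (b) may contain all roots of unity of order prime to $p$.

\begin{proof}
Essential dimension does not increase when the base field is enlarged. This proves (a) in characteristic $0$. In odd characteristic $p$, apply Theorem~\ref{thm.main}(a) to $R=\ZZ_{(p)}$. For (b), apply it to the valuation ring of the given place. This is a DVR whose residue field embeds in $\overline\FF_p$.
\end{proof}

\section{The anisotropic case}\label{sect.anisotropic}

We will use the following consequence of Bruhat--Tits theory.
\begin{itemize}
\item[(BT)] Let $H$ be a semisimple group scheme over a complete DVR $\cO$ with fraction field $F$. If the special fiber of $H$ is anisotropic, then $H(F)=H(\cO)$.
\end{itemize}
Indeed, $H_F$ is anisotropic because the scheme of parabolic subgroups is proper, so \cite[Proposition 1.3]{Gu} applies. The residue field need not be perfect. Recall also that an anisotropic group stays anisotropic over a purely transcendental extension.

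\begin{lemma}\label{lem.disc}
Let $\cO$ be a complete DVR with uniformizer $\pi$, and let $D=\cO\langle t\rangle$ be the $\pi$-adic completion of $\cO[t]$. Let $G$ be a reductive group scheme over $\cO$ whose special fiber has no proper parabolic subgroup. If $g\in G(D[1/\pi])$ and $g(0)\in G(\cO)$, then $g\in G(D)$ and $g\equiv g(0)\pmod\pi$.
\end{lemma}

\begin{proof}
Let $F_0$ be the residue field of $\cO$. The completion $D'$ of $D_{(\pi)}$ is a DVR with residue field $F_0(t)$, and $D'\cap D[1/\pi]=D$.

Suppose first that $G$ is semisimple. Then (BT) over $D'$ gives $g\in G(D)$. By (BT) over $F_0[[t^{-1}]]$, the reduction of $g$ lies in
\[ G(F_0[t])\cap G(F_0[[t^{-1}]])=G(F_0). \]
If $G$ is a torus, we may pass to a finite \'etale extension of $\cO$ and assume that $G=\GG_m$. The claim then holds because $D[1/\pi]^*=\pi^{\ZZ}D^*$ and $F_0[t]^*=F_0^*$.

In general, apply these two cases to the image of $g$ under the finite morphism $G\to G^{\rm ad}\times G/G^{\rm der}$. By properness $g\in G(D')$, so $g\in G(D)$. The reduction of $g$ maps the affine line into a finite fiber, and is therefore constant.
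\end{proof}

\begin{proposition}\label{prop.anisotropic}
Let $A\subseteq B$ be as in Setup~\ref{setup}, and assume that $e<p-1$. Let $\cY$ be a reductive gerbe over $A$, and let $\theta\in\cY(L)$ and $\xi\in\cY(B)$ be objects with $\theta_E\simeq\xi_E$. Suppose that the automorphism group of $\xi_0=\xi_{E_0}$ has no proper parabolic subgroup. Then $\xi_0$ descends to an algebraic extension of $l$ contained in $E_0$.
\end{proposition}

\begin{proof}
Choose $\cW$ and $U$ for $\cY$ as in Section~\ref{sect.finite}. Fix bases of $\cW_\xi$ and $\cW_\theta$, and let $h\in\GL_n(E)$ be the matrix of the isomorphism $\xi_E\to\theta_E$. Let $x$ be an $n\times n$ matrix of indeterminates, and set
\[ B'=B[x]_{(\pi)},\qquad y=hx,\qquad F=L(y)\subseteq E(x),\qquad C=F\cap B'. \]
Then $C$ is a DVR with uniformizer $\pi$. Its residue field $\kappa$ satisfies $l\subseteq\kappa\subseteq E_0(x)$ and $\trdeg_l\kappa\leq\trdeg_LF=n^2$.

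The basis $x$ of $\cW_\xi\otimes B'$ and the basis $y$ of $\cW_\theta\otimes F$ define the same point of $U(E(x))$. Since $U$ is affine, they come from a point $u\in U(C)$. In other words, we have an object $\zeta\in\cY(C)$ and a basis of $\cW_\zeta$, together with isomorphisms $\zeta_F\to\theta_F$ and $\zeta_{B'}\to\xi_{B'}$ whose matrices are $y$ and $x$.

Our goal is to show that $\GL_n$ acts generically freely on $\kappa$.

\smallskip
\emph{Step 1. If $\delta$ is an $L$-derivation of $F$ with $\delta(C)\subseteq C$, then the matrix $y^{-1}\delta(y)$ has entries in $C$.}

Let $\cO$ be the completion of $B'$, let $D=\cO\langle t\rangle$, and let $G=\aut\zeta_{\cO}\subseteq\GL_{n,\cO}$. The special fiber of $G$ is $(\aut\xi_0)_{E_0(x)}$, so Lemma~\ref{lem.disc} applies to $G$. For $j\geq1$ we have
\[ v(\pi^j/j!)\geq1+(j-1)\Bigl(1-\frac e{p-1}\Bigr). \]
Since $e<p-1$, the formula
\[ \sigma(f)=\sum_{j\geq0}\frac{\pi^j}{j!}\,\delta^j(f)\,t^j \]
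defines an $A$-algebra homomorphism $\sigma\colon C\to D$. It agrees with the inclusion $C\subseteq D$ both modulo $\pi$ and modulo $t$. It extends to an $L$-algebra homomorphism $F\to D[1/\pi]$.

The objects $\zeta_D$ and $\sigma^*\zeta$ coincide modulo $\pi$, together with their bases. Their scheme of isomorphisms is smooth and affine, and $D$ is $\pi$-adically complete. So there is an isomorphism $\zeta_D\to\sigma^*\zeta$ whose matrix $\rho$ is congruent to $1$ modulo $\pi$. Over $D[1/\pi]$, form the composite
\[ \zeta_D\xrightarrow{\ \rho\ }\sigma^*\zeta\xrightarrow{\ \sigma(y)\ }\theta\xrightarrow{\ y^{-1}\ }\zeta_D. \]
This is an element $g=y^{-1}\sigma(y)\rho$ of $G(D[1/\pi])$. Its value $g(0)=\rho(0)$ lies in $G(\cO)$ and is congruent to $1$ modulo $\pi$. By Lemma~\ref{lem.disc}, $g\in1+\pi M_n(D)$. Hence $y^{-1}\sigma(y)\in1+\pi M_n(D)$. The coefficient of $t$ in this matrix is $\pi y^{-1}\delta(y)$, so the entries of $y^{-1}\delta(y)$ lie in $F\cap\cO=C$.

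\smallskip
\emph{Step 2. There are $f_1,\dots,f_{n^2}\in C$ whose Jacobian determinant with respect to the entries of $x$ is a unit of $B'$.}

Let $e_{ij}$ be the matrix units, and let $\partial_{ij}$ be the $E$-derivation of $E(x)$ with $\partial_{ij}(x)=xe_{ij}$. These form a basis of the $B$-derivations of $B'$. Since $\partial_{ij}(y)=ye_{ij}$, they preserve $F$, and hence $C$.

We must show that the vectors $(\partial_{ij}f\bmod\pi)_{i,j}$, for $f\in C$, span $\kappa^{n^2}$. If not, there are $a_{ij}\in C$, not all divisible by $\pi$, such that $\delta=\pi^{-1}\sum a_{ij}\partial_{ij}$ preserves $C$. Then $y^{-1}\delta(y)=\pi^{-1}(a_{ij})$, contrary to Step 1.

The $f_r$ have independent differentials, so they are algebraically independent over $L$. Thus $F$ is finite over $F'=L(f_1,\dots,f_{n^2})$.

\smallskip
\emph{Step 3. Let $\Omega$ be an extension of $E_0$, and let $x',x''\in\GL_n(\Omega)$ each be generic over $E_0$. If $\varphi(x')=\varphi(x'')$ for all $\varphi\in\kappa$, then $x'=x''$.}

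Choose a complete weakly unramified extension $B''$ of $B$ with residue field $\Omega$ \cite[Theorem 29.1]{Ma}. Lift $x'$ to $\tilde x'\in\GL_n(B'')$. By Step 2 and Hensel's lemma, $x''$ has a lift $\tilde x''$ with $f_r(\tilde x'')=f_r(\tilde x')$ for all $r$. Evaluation at $\tilde x'$ and at $\tilde x''$ gives two local $B$-embeddings $B'\to B''$. Their restrictions to $C$ are congruent modulo $\pi$ and agree on $C\cap F'$. By Lemma~\ref{lem.embeddings} they agree on $C$, hence on $F$. Applying them to $y$ gives $h\tilde x'=h\tilde x''$, so $x'=x''$.

\smallskip
\emph{Step 4. Conclusion.}

Let $z$ be a second matrix of indeterminates. The automorphisms $x\mapsto xz^{\pm1}$ of $E(x,z)$ preserve the Gauss valuation and the subfield $F(z)$. So their reductions preserve the residue field $\kappa(z)$ of $F(z)$. This means that right translation induces a rational action of $\GL_n$ on $\kappa$. The extension $\kappa/k$ is finitely generated and regular, since $E_0(x)/k$ is. By Weil's regularization theorem \cite[Theorem 1]{Ro}, $\kappa$ is the function field of a $k$-variety $X$ with a regular action of $\GL_n$.

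The inclusion $\kappa\subseteq E_0(x)$ gives a dominant equivariant rational map $\GL_{n,E_0}\dashrightarrow X$. By homogeneity it is a morphism, namely the orbit map of a point of $X(E_0)$. The stabilizer of this point has trivial Lie algebra by Step 2. It has no geometric point $s\neq1$, by Step 3 applied to a matrix $x'$ generic over $\overline{E_0}$ and to $x''=sx'$. So the stabilizer is trivial. Since the orbit map hits the generic point of $X$, the action on $X$ is generically free in the scheme-theoretic sense.

It follows \cite[Theorem 4.7]{BF} that $\kappa$ is the function field of a $\GL_n$-torsor $T$ over the field of invariants $E_1$. We have $l\subseteq E_1\subseteq E_0$, and $E_1/l$ is algebraic because $\trdeg_l\kappa\leq n^2$. The reduction of $u$ is a rational map $T\dashrightarrow U_l$ over $l$. Its composite with the dominant map $\GL_{n,E_0}\to T$ is the equivariant map defining $\xi_0$. Hence it is equivariant, and so defined everywhere. It gives an object of $[U_l/\GL_n]=\cY_l$ over $E_1$ whose pullback to $E_0$ is $\xi_0$.
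\end{proof}

\section{Parabolic subgroups in the two fibers}\label{sect.parabolic}

Let $G$ be a reductive group over a field, and let $\Dyn(G)$ be the finite \'etale scheme of vertices of its Dynkin diagram. An open and closed subscheme $\Theta\subseteq\Dyn(G)$ is \emph{distinguished} if $G$ has a parabolic subgroup of \emph{cotype} $\Theta$, that is, one whose Levi subgroups have diagram $\Dyn(G)\smallsetminus\Theta$. Equivalently, $\Theta$ consists of circled vertices of the Tits index \cite{Ti66}. Vertices are numbered as in Bourbaki.

Let $A$ be a complete DVR with fraction field $L$ and residue field $l$, and let $\cY$ be a reductive gerbe over $A$. Inner automorphisms act trivially on the Dynkin diagram. So the Dynkin scheme of the inertia descends to a finite \'etale $A$-scheme $\Dyn(\cY)$. The purpose of this section is to prove the following.

\begin{proposition}\label{prop.parabolic}
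Assume that $\cha l\neq2$, and let $\Theta\subseteq\Dyn(\cY)$ be open and closed. If $\Theta$ is distinguished in the automorphism group of every object of $\cY$ over an infinite extension of $l$, then the same is true for every object over an extension of $L$.
\end{proposition}

A \emph{strongly inner form} of a simply connected group $H$ is a twist of $H$ by an $H$-torsor, or equivalently an inner twist with the same Tits class. The existence of anisotropic strongly inner forms was studied by Tits \cite{Ti90} and, more recently, by Ofek \cite{Of}. The next lemma is a variant of their results; we include a proof of the statement we need. For background on classical groups and Albert algebras see \cite{KMRT}.

\begin{lemma}\label{lem.tits}
Let $H$ be an absolutely almost simple, simply connected group over a field $F$ with $\cha F\neq2$. Suppose that a non-empty $\Theta\subseteq\Dyn(H)$ is distinguished in every strongly inner form of $H$ over every extension of $F$. Then one of the following holds:
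\begin{enumerate}[\upshape (i)]
\item $H$ has inner type $A_n$;
\item $H$ has type $C_n$, $n\geq2$, and trivial Tits class;
\item $H$ has inner type $D_5$ and trivial Tits class, and $\Theta=\{\alpha_1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letters $t_i$ will denote new indeterminates. Anisotropy of the quadratic and hermitian forms below follows from Springer's theorem on forms over fields of Laurent series.

We first determine the possible Dynkin diagrams, and for this we may assume that $F$ is algebraically closed. Let $I^3$ be the cube of the fundamental ideal of the Witt ring. The Pfister form $\phi=\langle\!\langle t_1,t_2,t_3\rangle\!\rangle=\langle1\rangle\perp\phi'$ and the form
\[ \langle1,t_1\rangle\otimes\langle t_2,t_3,t_2t_3,t_4,t_5,t_4t_5\rangle \]
are anisotropic forms in $I^3$ of dimensions $8$ and $12$. Given any non-zero anisotropic form $q$ in $I^3$, scale it so that $q=\langle1\rangle\perp q'$, and take $\phi$ in new variables. Then $q'\perp\phi'$ and $q\perp t_0\phi$ are anisotropic forms in $I^3$ of dimensions $\dim q+6$ and $\dim q+8$. So such forms exist in dimension $8$ and in all even dimensions $\geq12$. The forms $q'$ and $\phi\perp\langle t_0\rangle$ are anisotropic with split even Clifford algebra, and they occur in all odd dimensions $\geq7$. Taking spin groups, we obtain anisotropic strongly inner forms of types $B_n$ for $n\geq3$, and $D_n$ for $n\geq4$, $n\neq5$.

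An octonion division algebra gives such a form of type $G_2$. The first Tits construction produces an Albert division algebra over an extension of $F$. Its automorphism group and its group of norm isometries are strongly inner forms of types $F_4$ and $E_6$. They are anisotropic, since an eigenvector of non-zero weight for a cocharacter would have norm $0$.

Let $J$ be a subdiagram of $\Dyn(H)$ of one of the types just listed. Twisting $H$ by a torsor under the corresponding simply connected subgroup, we can make the Levi subgroup with diagram $J$ anisotropic modulo its center. Hence $\Theta\cap J=\varnothing$. The diagram $E_7$ is covered by $E_6$ and $D_6$, and $E_8$ is covered by $E_6$ and $D_7$. So only $A_n$, $C_n$ and $D_5$ remain. In the last case the subdiagram $D_4$ shows that $\Theta=\{\alpha_1\}$.

Now let $F$ be arbitrary. Suppose that $H$ has outer type $A_n$ or $D_5$. Passing to the function field of the variety of Borel subgroups, we may assume that $H$ is quasi-split and still outer. Then $H$ is either $\SU(h_0)$ for a hermitian form $h_0$ of rank $r\geq3$ over a quadratic field extension, or the spin group of the trace form of such an $h_0$ with $r=5$. In the second case the natural map from $\SU(h_0)$ to the orthogonal group lifts to $H$. The hermitian form
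\[ \langle t_1,\dots,t_{r-1},\,t_1\cdots t_{r-1}\det h_0\rangle \]
is anisotropic, and is a twist of $h_0$ by an $\SU(h_0)$-torsor. In both cases it yields an anisotropic strongly inner form, a contradiction.

Finally, suppose that $H$ has type $C_n$ or inner type $D_5$, and that its Tits class is non-trivial. This is a Brauer class of $2$-power index. After an extension of odd degree followed by a tower of quadratic extensions, we may assume that it is the class of a quaternion division algebra $Q$. In type $C_n$, the isometry group of the hermitian form $\langle t_1,\dots,t_n\rangle$ over $Q$ is anisotropic and has Tits class $[Q]$. In type $D_5$, write the norm form of $Q$ as $\langle1\rangle\perp n_Q'$. Then $n_Q'\perp-\phi'$ is an anisotropic $10$-dimensional form with trivial discriminant and Clifford invariant $[Q]$. In both cases we again have a contradiction.
\end{proof}

In the three remaining cases, isotropy is governed by the index of a central simple algebra. The proof of the next lemma follows Merkurjev's idea \cite{Me} of computing generic indices from dimensions of representations.

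\begin{lemma}\label{lem.index}
Let $\cA$ be an Azumaya algebra on $\cY$. Let $\eta$ be the generic object of $\cY_l$, and let $\theta$ be an object over an extension of $L$. Then $\ind\cA_\theta$ divides $\ind\cA_\eta$.
\end{lemma}

\begin{proof}
Let $\cZ\to\cY$ be the $\GG_m$-gerbe of splittings of $\cA$. It is again a reductive gerbe over $A$. Call a sheaf \emph{twisted} if the central $\GG_m$ acts on it with weight $1$. Over a field, the index of an algebra is the least positive dimension of a twisted vector space, and it divides the dimension of every twisted vector space. Coherent sheaves on a gerbe over a field are locally free. So $m=\ind\cA_\theta$ divides the rank of every twisted coherent sheaf on $\cZ_L$.

We claim that $m$ also divides the rank of every twisted coherent sheaf $\cE$ on $\cZ_l$. Let $f\colon\cZ'\to\cZ$ be the bundle of Borel subgroups of the inertia. Then $\cZ'$ is a gerbe over $A$ whose inertia is the tautological Borel subgroup. Rigidifying along the unipotent radical \cite[Appendix A]{AOV} gives a morphism $\cZ'\to\cT$, where $\cT$ is a gerbe banded by a torus $T$ over $A$. Taking successive invariants of the unipotent radical, we obtain a filtration of $f^*\cE$ whose associated graded sheaf comes from a twisted vector bundle on $\cT_l$.

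This bundle lifts to $\cT$. Indeed, vector bundles on $\cT$ and on $\cT_l$ decompose according to the Galois orbits of characters of $T$. Those belonging to a given orbit are the finitely generated projective modules over an Azumaya algebra over a finite \'etale $A$-algebra, or over its reduction, respectively. Such modules lift because $A$ is complete. The lift has the same characters, so it is twisted. Let $\cE'$ be its pullback to $\cZ'$.

On a geometric fiber of $f$ over $l$, the Euler characteristic of $\cE'$ is $\rk\cE\cdot\chi(\cO)=\rk\cE$. By flatness it has the same value over $L$, that is,
\[ \rk\cE=\sum_j(-1)^j\rk R^jf_*(\cE'_L). \]
The sheaves on the right are twisted sheaves on $\cZ_L$. This proves the claim.

Now take $\cW$ and $U$ for $\cY$ as in Section~\ref{sect.finite}. Let $\PP\to\cZ_l$ be the projective completion of the pullback of $\cW^{\oplus n}$. It contains $U_l\times_{\cY}\cZ$ as a dense open substack. A twisted vector space of dimension $\ind\cA_\eta$ over the generic point of $U_l$ extends to a twisted coherent sheaf $\cF$ on $\PP$. Consider the Hilbert polynomial of $\cF$ on a geometric fiber of $\PP\to\cZ_l$. Its values at integers are alternating sums of ranks of twisted sheaves on $\cZ_l$, so they are divisible by $m$. Its $n^2$-th finite difference is the generic rank $\ind\cA_\eta$ of $\cF$, which is therefore divisible by $m$.
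\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.parabolic}]
We may assume that the scheme $\Theta$ is connected and non-empty. The connected components of the Dynkin diagram form a finite \'etale $A$-scheme; let $\spec A_1$ be the image of $\Theta$ in it. The corresponding factor of the simply connected cover of the derived group of the inertia is the Weil restriction of an absolutely almost simple group scheme $H$ over $\cY_{A_1}$. For an object over a field $F$, the subscheme $\Theta$ is distinguished if and only if it is distinguished in $H$ over each factor of $F\otimes_AA_1$. So we may replace $A$ by $A_1$ and assume that $\Theta\subseteq\Dyn(H)$.

Let $\eta$ be the generic object of $\cY_l$. Twisting an object by an $H$-torsor gives another object, so $H_\eta$ satisfies the hypothesis of Lemma~\ref{lem.tits}. In particular $H_\eta$ is of inner type. Since $\eta$ is defined over a regular extension of $l$, the $A$-scheme $\Dyn(H)$ is constant. Thus $H$ is an inner form of a split group over $\cY$, and $\Theta$ is a single vertex $\alpha_i$. Let $\cA$ be the Azumaya algebra on $\cY$ attached to the standard representation in cases (i) and (ii), and to a half-spin representation in case (iii). Let $\theta$ be an object over an extension of $L$.

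In case (i) we have $H=\SL_1(\cA)$, and $\alpha_i$ is distinguished exactly when the index of $\cA$ divides $i$. This holds for $\eta$, hence for $\theta$ by Lemma~\ref{lem.index}.

In cases (ii) and (iii) the algebra $\cA_\eta$ is split, hence so is $\cA_\theta$. In case (ii) the group $H_\theta$ is then split. In case (iii) we have $H_\theta=\Spin(q)$, where $q$ is a $10$-dimensional quadratic form with trivial discriminant and trivial Clifford invariant. Every such form is isotropic, by a theorem of Pfister \cite{Pf}. So $\alpha_1$ is distinguished.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sect.proof}

Part (b) was proved in Section~\ref{sect.finite}.

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
We use Setup~\ref{setup}. Note that $p$ is odd, since $1\leq e<p-1$. By \eqref{e.trdeg}, it is enough to show that $\xi_0$ descends to an algebraic extension of $l$.

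We first remove the finite part of the inertia. Let $\overline{\cX}$ be the rigidification of $\cX$ along $\cI^\circ$ \cite[Appendix A]{AOV}. It is a finite gerbe over $R$. By Proposition~\ref{prop.finite}, the images of $\theta$ and $\xi$ in $\overline{\cX}$ come, compatibly, from a morphism $\spec A\to\overline{\cX}$. Set
\[ \cY=\cX\times_{\overline{\cX}}\spec A. \]
This is a reductive gerbe over $A$, whose inertia is the pullback of $\cI^\circ$. The objects $\theta$ and $\xi$, and the isomorphism between them over $E$, lift to $\cY$. We keep the same names for the lifts.

Next we show that $\aut_{\cY}\theta$ has enough parabolic subgroups. Let $\cD\to\cX_k$ be the Dynkin scheme of $\cI^\circ$, and let $\Theta_0\subseteq\cD_{\xi_0}$ be the cotype of a minimal parabolic subgroup $P_0$ of $\cI^\circ_{\xi_0}=\aut_{\cY}\xi_0$. Recall that $\cX=[U/\GL_n]$ and $E_0=k(U_k)$. The space $\cD\times_{\cX_k}U_k$ is finite \'etale over the smooth space $U_k$. So the closure of $\Theta_0$ in it is a union of connected components, and is therefore stable under $\GL_n$. Hence $\Theta_0$ comes from an open and closed substack $\Theta_k\subseteq\cD$. The subgroup $P_0$ spreads out over a dense open subspace of $U_k$. By (V), $\Theta_k$ is distinguished for every object of $\cX_k$ over an infinite field.

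The pullback of $\Theta_k$ to $\cY_l$ is given by an open and closed subscheme of $\Dyn(\cY)_l$. Since $A$ is complete, it lifts to an open and closed subscheme $\Theta\subseteq\Dyn(\cY)$. By Proposition~\ref{prop.parabolic}, the group $\aut_{\cY}\theta$ has a parabolic subgroup of cotype $\Theta$ defined over $L$.

Finally we pass to a Levi subgroup. Let $\cM$ be the stack of triples $(\zeta,P,M)$, where $\zeta$ is an object of $\cY$, $P\subseteq\aut\zeta$ is a parabolic subgroup of cotype $\Theta$, and $M$ is a Levi subgroup of $P$. We use the following standard facts \cite[Expos\'e XXVI]{SGA3}. The pairs $(P,M)$ of a given cotype form a smooth scheme. Any two are conjugate locally, and over a field they are conjugate by a rational point. The stabilizer of $(P,M)$ is $M$. It follows that $\cM$ is a reductive gerbe over $A$.

We have just seen that $\theta$ lifts to an object $\theta'\in\cM(L)$. Choose a Levi subgroup $M_0$ of $P_0$. By Hensel's lemma, $\xi$ lifts to an object $\xi'\in\cM(B)$ with reduction $\xi_0'=(\xi_0,P_0,M_0)$. Conjugacy of pairs over $E$ gives $\theta'_E\simeq\xi'_E$. The automorphism group $M_0$ of $\xi'_0$ has no proper parabolic subgroup, because $P_0$ is minimal. By Proposition~\ref{prop.anisotropic}, $\xi_0'$ descends to an algebraic extension of $l$ inside $E_0$. So does its image $\xi_0$ in $\cX$, and
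\[ \ed_k\cX_k=\ed_k\xi_0\leq\trdeg_kl\leq\ed_K\cX_K. \qedhere \]
\end{proof}

\begin{remark}
The groups in Examples~\ref{ex.sharp} and~\ref{ex.flat} are finite. We do not know whether the condition $e<p-1$ is needed for connected reductive groups. In particular, our argument does not decide whether $\ed_{\FF_2}G\leq\ed_{\QQ}G$ for every split reductive $G$, or whether $\QQ$ can be replaced by $\CC$ and $\FF_p$ by $\overline\FF_p$ at the primes excluded in \cite{RS}. Nor do we know whether the error term in Theorem~\ref{thm.main}(b) is ever attained when it is greater than $1$.
\end{remark}

\end{document}
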